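\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NT}{\T^n_\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DOs}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
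\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Optimal Growth of Complex Powers on Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Ponge showed that the complex powers $P^z$ of an elliptic pseudodifferential operator on a noncommutative torus $\NT$ are $O(e^{\alpha|\Im z|})$ on vertical strips, for every $\alpha$ larger than the spectral angle $\alpha_0$ of $P$. We determine what happens at the critical angle. If $\theta$ is rational and the irreducible representations have dimension $N$, then the growth is at most $\exp(\alpha_0|\Im z|+C|\Im z|^{1-1/(nN)})$, with no further assumption on $P$. If the principal symbol is normal, then the exponent is $1-1/n$, whatever $\theta$ is. These bounds hold for all symbol semi-norms, and hence for Sobolev and Schatten norms and for zeta functions. Both exponents are optimal. If $\theta$ is irrational, then every subexponential loss occurs, already for differential operators of order two.
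\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\theta$ be a real anti-symmetric $n\times n$ matrix, $n\geq2$. The noncommutative (NC) torus $C(\NT)$ is the universal $C^*$-algebra of $n$ unitaries satisfying
\[
U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l .
\]
It carries a calculus of pseudodifferential operators (\psidos), due to Connes~\cite{Co} and Baaj~\cite{Ba} and worked out in~\cite{HLP}. Lee and Ponge~\cite{LP} extended Seeley's complex powers~\cite{Se} to this calculus. They proved that the powers form a holomorphic family of \psidos\ with exponential bounds on vertical strips, and in~\cite{LPzeta} they deduced the same bounds for zeta functions. These bounds hold for every angle larger than a critical one. The present paper gives the optimal bounds at the critical angle.

\subsection*{Novelty of the paper}
There are three new points. First, for rational $\theta$ we replace the loss $e^{o(|\Im z|)}$ of~\cite{LP} by the optimal loss, for all the operators considered there. Second, we do the same for arbitrary $\theta$ when the principal symbol is normal. As far as we know, this is new even for scalar operators on ordinary tori. Third, we show that the general bound of~\cite{LP} is optimal exactly when $\theta$ is irrational.

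\subsection*{Complex powers on vertical strips}
Let $P\in\Psi^w(\NT)$, $w>0$, be elliptic with principal symbol $\rho_w(\xi)$, and set
\[
\cS(P)=\big(\Sp(P)\setminus\{0\}\big)\cup\bigcup_{\xi\neq0}\Sp(\rho_w(\xi)).
\]
We assume throughout that $\cS(P)$ does not meet the negative real axis. This is the spectral cut condition of~\cite{LP}; any other cut reduces to this one by a rotation. The infimum $\alpha_-$ and the supremum $\alpha_+$ of $\arg\lambda$ over $\cS(P)$ then lie in $(-\pi,\pi)$. We put
\[
\alpha_0=\max(\alpha_+,-\alpha_-),\qquad H(t)=\max(-\alpha_-t,-\alpha_+t)\leq\alpha_0|t|,\qquad \bH_\pm=\{\pm\Im z>0\}.
\]
A holomorphic family of \psidos\ on $\bH_\pm$ is a \emph{$\Hol_\infty$-family} if its symbol estimates, including those of the remainders in the classical expansion, are uniform on closed vertical half-strips~\cite[\S6.7]{LP}. The result that we sharpen~\cite[\S7.3]{LP} is that
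\begin{equation}\label{eq:LP}
e^{\pm i\alpha z}P^z,\ z\in\bH_\pm,\ \text{is a $\Hol_\infty$-family for every }\alpha\in(\alpha_0,\pi).
\end{equation}

Define $N(\theta)\in\{1,2,\ldots,\infty\}$ by
\[
N(\theta)^2=\big[\Z^n:\{k\in\Z^n;\ \theta k\in\Z^n\}\big].
\]
It is finite exactly when $\theta$ is \emph{rational}, i.e., has rational entries, and it is then the dimension of the irreducible representations of $C(\NT)$. For $n=2$ it is the denominator of $\theta_{12}$. We consider two situations, and in each of them we set $\gamma=1-\frac1{nd}$.
\begin{enumerate}
\item[(R)] $\theta$ is rational, $P$ is arbitrary, and $d=N(\theta)$.
\item[(N)] $\theta$ is arbitrary, $\rho_w(\xi)$ is normal for all $\xi\neq0$, and $d=1$.
\end{enumerate}

\begin{theoremalph}\label{thm:A}
Assume \textup{(R)} or \textup{(N)}. There is $C>0$ such that the following hold.
\begin{enumerate}
\item On $L_2(\NT)$ we have $e^{H(t)}\leq\|P^{it}\|\leq Ce^{H(t)+C|t|^\gamma}$ for all $t\in\R$.
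\item $\exp\big(-i\alpha_\mp z-C(\mp iz)^\gamma\big)P^z$, $z\in\bH_\pm$, is a $\Hol_\infty$-family of \psidos\ of order $wz$.
\end{enumerate}
\end{theoremalph}

In the next statement $\sL_{p,\infty}$ is the weak Schatten class and $\TR$ is the canonical trace, so that $\TR[AP^{-z}]$ is the meromorphic continuation of $\Tr[AP^{-z}]$.

\begin{corollaryalph}\label{cor:B}
Assume \textup{(R)} or \textup{(N)}. Let $A\in\Psi^q(\NT)$, $q\in\R$, let $\Sigma$ be a closed vertical strip, and set $m=q+w\max_\Sigma\Re z$. The following quantities are $O(\exp(H(\Im z)+C|\Im z|^\gamma))$ on $\Sigma$, with $C$ depending only on $P$.
\begin{enumerate}
\item The norm of $AP^z$ in $\sL(W_2^{s+m}(\NT),W_2^s(\NT))$, for every $s\in\R$.
\item Its quasi-norm in $\sL_{n/|m|,\infty}$ if $m<0$, and its trace norm if $m<-n$.
\item $\TR[AP^z]$, for $|\Im z|\geq1$.
\end{enumerate}
In particular, $\Gamma(z)\TR[AP^{-z}]=O\big(\exp((\alpha_0-\frac\pi2)|\Im z|+C|\Im z|^\gamma)\big)$ on $\Sigma\cap\{|\Im z|\geq1\}$.
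\end{corollaryalph}

\subsection*{Optimality}
In the following examples $\cS(P)\subseteq(0,\infty)$, so that $\alpha_0=0$ and $H=0$.

\begin{theoremalph}\label{thm:C}
The following hold.
\begin{enumerate}
\item Let $\theta$ be arbitrary and $\gamma=1-\frac1n$. There are an invertible elliptic $P\in\Psi^1(\NT)$, with scalar principal symbol and $\cS(P)\subseteq(0,\infty)$, and a smoothing operator $A$ such that
\begin{equation}\label{eq:lower}
\limsup_{|t|\to\infty}|t|^{-\gamma}\log\big|\Tr[AP^{it}]\big|>0.
\end{equation}
\item If $\theta$ is rational, the same holds with $\gamma=1-\frac1{nN(\theta)}$, the principal symbol being no longer required to be scalar.
\item Let $\theta$ be irrational, and let $\psi(t)=o(t)$ as $t\to\infty$. There is an invertible elliptic differential operator $P$ of order $2$, with $\cS(P)\subseteq(0,\infty)$, such that $\|P^{it}\|\geq e^{\psi(|t|)}$ for all large $|t|$.
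\end{enumerate}
\end{theoremalph}

We have $\Tr[AP^{it}]=\Tr[(AP^{-\sigma})P^{\sigma+it}]$, and $AP^{-\sigma}$ is smoothing. Thus $|t|^\gamma$ cannot be replaced by $o(|t|^\gamma)$ in any part of Theorem~\ref{thm:A} or Corollary~\ref{cor:B}, on any vertical line. In particular, \eqref{eq:LP} fails at $\alpha=\alpha_0$ for every $\theta$, even if a polynomial loss is allowed. We do not determine the best constant $C$. The examples in parts (1) and (2) are not differential operators, and we leave open whether differential operators obey a smaller exponent.

\subsection*{Earlier work and method}
For positive selfadjoint scalar operators on closed manifolds, the behavior of zeta functions on vertical lines was studied by Duistermaat--Guillemin~\cite{DG}. If the spectrum and the principal symbol of $P$ are both positive, then $\Im\log P$ lies in a Schatten class, and the abstract estimates of Carleman--Matsaev type (see~\cite{Ni}) give a subexponential bound, though not the optimal one.

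We estimate the resolvent of $\log P$ by a determinant argument in the manner of Markus--Matsaev~\cite{MM} (see also~\cite{Sj}). It requires a parametrix whose error has a Hilbert--Schmidt norm of the right size. In case (N) this comes from a differential inequality modeled on those of Mourre~\cite{Mo} and Royer~\cite{Ro}, in which a shift of the lattice $\Z^n$ replaces the conjugate operator. For selfadjoint operators the resulting estimate is the familiar bound on the number of eigenvalues in a unit window (see~\cite{Iv}). In case (R) we borrow two tools from Bronshtein's work on weakly hyperbolic equations~\cite{Br}: the reduction to the determinant of the symbol, and the Lipschitz continuity of hyperbolic roots. The passage from the resolvent to the group is the quantitative Gearhart--Pr\"uss argument of Helffer--Sj\"ostrand~\cite{HS}. The examples are triangular in the Fourier basis, like those of Gasymov~\cite{Ga}. For irrational $\theta$ they involve weighted rotations, whose spectral radius is computed in~\cite{ZFS}.

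\subsection*{Organization of the paper}
Section~\ref{sec:background} gathers what we need about complex powers, and Section~\ref{sec:semi} contains semiclassical preliminaries. In Section~\ref{sec:resolvent} we estimate the resolvent of the logarithm. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:strips}, and Theorem~\ref{thm:C} in Section~\ref{sec:optimal}.

\section{Complex Powers on Noncommutative Tori}\label{sec:background}
This section fixes the notation and states the results of~\cite{HLP,LP} on which we rely.

\subsection{Pseudodifferential operators}
The monomials $U^k=U_1^{k_1}\cdots U_n^{k_n}$, $k\in\Z^n$, form an orthonormal basis of $L_2=L_2(\NT)$, on which $C(\NT)$ acts isometrically by left multiplication. We have $\delta_jU^k=k_jU^k$ and $\Delta=\sum\delta_j^2$. The norm of the Sobolev space $W_2^s$ is $\|u\|_s=\|(1+\Delta)^{s/2}u\|_0$.

We write $\bS^m$ for the Fr\'echet space of smooth maps $\rho:\R^n\to C^\infty(\NT)$ such that $\|\delta^\alpha\partial_\xi^\beta\rho(\xi)\|=O((1+|\xi|)^{m-|\beta|})$ for all $\alpha,\beta$. The operator $P_\rho$ is given by $P_\rho U^k=\rho(k)U^k$, and is denoted $\rho(D)$ when $\rho$ is scalar. The class $\Psi^q$ corresponds to classical symbols of order $q$. The map $\rho\mapsto P_\rho$ is continuous from $\bS^m$ to $\sL(W_2^{s+m},W_2^s)$. We have $P_{\rho}P_{\rho'}=P_{\rho\sharp\rho'}$, where, for $\rho\in\bS^m$ and $\rho'\in\bS^{m'}$,
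\begin{equation}\label{eq:sharp}
\rho\sharp\rho'-\sum_{|\alpha|<J}\frac1{\alpha!}\partial_\xi^\alpha\rho\,\delta^\alpha\rho'\in\bS^{m+m'-J}.
\end{equation}
By the closed graph theorem this remainder depends continuously on $\rho'$.

There is a Schwartz function $\phi$ such that $\rho_T(\xi)=\sum_k\phi(\xi-k)T(U^k)(U^k)^{-1}$ is a symbol of $T$ for every \psido\ $T$, and $\rho\mapsto\rho_{P_\rho}-\rho$ is continuous from $\bS^m$ to $\bS^{-\infty}$~\cite[\S3.7]{LP}. Since $W_2^s\subseteq C(\NT)$ for $s>n/2$, this formula gives
\begin{equation}\label{eq:symbolbound}
\|\delta^\alpha\partial_\xi^\beta\rho_T(\xi)\|\leq C(1+|\xi|)^{|\alpha|-s}\|T\|_{\sL(W_2^{-s},W_2^s)},\qquad s>|\alpha|+\tfrac n2 .
\end{equation}

\subsection{Complex powers and logarithms}
Let $P$ be as in the introduction. By~\cite[\S7.2]{LP}, the powers $P^z$ form a holomorphic family of \psidos\ of order $wz$ with $P^{z+z'}=P^zP^{z'}$. For $\Re z<0$ they are given by the Dunford integral. Their homogeneous symbols are
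\begin{equation}\label{eq:homog}
\rho_j(z)(\xi)=\frac i{2\pi}\oint\lambda^z\sigma_{-w-j}(\xi;\lambda)\,d\lambda ,
\end{equation}
where the contour surrounds $\Sp(\rho_w(\xi))$ in $\C\setminus(-\infty,0]$. Here $\sigma_{-w-j}$ is a finite sum of products of $(\rho_w(\xi)-\lambda)^{-1}$ and of derivatives of the homogeneous symbols of $P$. In particular, $\rho_0(z)=\rho_w^z$.

Applying~\eqref{eq:LP} to $e^{-i(\alpha_++\alpha_-)/2}P$ gives the a priori estimate
\begin{equation}\label{eq:apriori}
\|P^{it}\|=O\big(e^{H(t)+c|t|}\big)\qquad\text{for every }c>0.
\end{equation}
By~\cite[\S8]{LP}, the derivative of $P^z$ at $z=0$ is
\begin{equation}\label{eq:log}
\log P=\tfrac w2\log\Delta+Q_0,
\end{equation}
where $\log\Delta$ vanishes on constants and $Q_0\in\Psi^0$ has principal symbol $\log\rho_w(\xi/|\xi|)$.

If $0\in\Sp(P)$, the Riesz projection $\Pi_0$ at $0$ is smoothing~\cite[\S5.1]{LP}. Choose $\lambda_0\in\cS(P)$ and put $\tilde P=P(1-\Pi_0)+\lambda_0\Pi_0$. Then $\tilde P$ is invertible, $\cS(\tilde P)=\cS(P)$, and $\tilde P^z=P^z+\lambda_0^z\Pi_0$. In proving upper bounds we may therefore assume that $P$ is invertible.

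\begin{lemma}\label{lem:lower}
For all $t\in\R$ and $\xi\neq0$ we have $\|P^{it}\|\geq\|\rho_w(\xi)^{it}\|$ and $\|P^{it}\|\geq e^{H(t)}$.
\end{lemma}
\begin{proof}
Let $\rho$ be a symbol of $P^{it}$ and let $v=\sum v_mU^m$ be a finite sum. Then $P^{it}(vU^k)=\sum v_m\rho(k+m)U^mU^k$. If $k\to\infty$ and $k/|k|\to\xi/|\xi|$, the $L_2$-norm of this vector tends to $\|\rho_w(\xi)^{it}v\|_0$. This proves the first inequality, and shows that $\|P^{it}\|\geq|\lambda^{it}|$ for $\lambda\in\Sp(\rho_w(\xi))$. For a nonzero eigenvalue $\lambda$ of $P$ the same bound follows by testing on an eigenvector.
\end{proof}

\subsection{Rational noncommutative tori}\label{subsec:rational}
Suppose that $N=N(\theta)$ is finite. A change of basis of $\Z^n$ amounts to a linear change of the variable $\xi$, and so it preserves the calculus. By the normal form of skew-symmetric integer matrices, we may assume that the generators are $V_1,\ldots,V_g,Y_1,\ldots,Y_{n-g}$, with
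\begin{equation}\label{eq:normalform}
Y_jV_j=e^{2i\pi\theta_j}V_jY_j\quad(j\leq g),\qquad\text{all other pairs commuting},
\end{equation}
where $\theta_j$ has denominator $N_j\geq2$ and $N=N_1\cdots N_g$. A tensor product of clock and shift matrices gives a representation $\pi$ on $\C^N$. For $u=\sum u_kU^k$ set $\hat u(x)=\sum u_ke^{ik\cdot x}\pi(U^k)$. The map $u\otimes v\mapsto\hat u(x)v$ is unitary from $L_2(\NT)\otimes\C^N$ onto $L_2(\T^n;\C^N)$. It turns $\delta_j$ into $D_{x_j}$ and $a\in C(\NT)$ into multiplication by $\hat a(x)$. Hence $P_\rho\otimes1$ is unitarily equivalent to the matrix \psido\ on $\T^n$ with symbol $\widehat{\rho(\xi)}(x)$.

It also follows that $\|a\|=\sup_x\|\hat a(x)\|$ and $\Sp(a)=\bigcup_x\Sp(\hat a(x))$. Cramer's rule in case (R), and the spectral theorem in case (N), now give
\begin{equation}\label{eq:cramer}
\|(\rho_w(\xi)-\lambda)^{-1}\|\leq C\dist\big(\lambda,\Sp(\rho_w(\xi))\big)^{-d}\qquad\text{for $|\xi|=1$ and bounded $\lambda$.}
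\end{equation}

\section{Semiclassical Preliminaries}\label{sec:semi}
In this section we set up an elementary semiclassical calculus and prove an estimate for polynomials whose roots lie in a half-plane. For operators, $O(\cdot)$ refers to the operator norm.

\subsection{Semiclassical calculus}
Let $a(\eta)=\sum_ma_m(\eta)U^m$ be a smooth map from $\R^n$ to $C^\infty(\NT)$ for which all the quantities
\[
|a|_{k,l}=\max_{|\alpha|\leq k,\ |\beta|=l}\ \sup_\eta\|\delta^\alpha\partial_\eta^\beta a(\eta)\|
\]
are finite. For $0<h\leq1$ put $\Op_h(a)=\sum_mU^ma_m(hD)$. Summing over $m$ gives $\|\Op_h(a)\|\leq C|a|_{n+1,0}$. The identity $f(hD)U^m=U^mf(hD+hm)$ and Taylor's formula give
\begin{equation}\label{eq:comp}
\Big\|\Op_h(a)\Op_h(b)-\sum_{|\alpha|<J}\frac{h^{|\alpha|}}{\alpha!}\Op_h(\partial_\eta^\alpha a\,\delta^\alpha b)\Big\|\leq C_Jh^J|a|_{n+1,J}\,|b|_{J+n+1,0}.
\end{equation}
The same holds for matrix-valued symbols $a(x,\eta)$ on $\T^n\times\R^n$, with $e^{im\cdot x}$ in place of $U^m$. For such symbols we also use the Calder\'on--Vaillancourt theorem~\cite{CV} in the form
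\begin{equation}\label{eq:CV}
\|\partial_{x,\eta}^\alpha a\|\leq C_\alpha r^{-|\alpha|}\ \text{ for all }\alpha,\quad h\leq r^2\qquad\Longrightarrow\qquad\|\Op_h(a)\|\leq C,
\end{equation}
where $C$ depends on finitely many of the $C_\alpha$. On $\R^n$ this follows from the usual statement by the dilation $x\mapsto rx$. It passes to $\T^n$ by testing on periodic functions multiplied by slowly varying cut-offs.

The next lemma is the sharp G\aa rding inequality. We prove it by Friedrichs' symmetrization.

\begin{lemma}\label{lem:garding}
If $\Im a(\eta)\leq0$ in $C(\NT)$ for all $\eta$, then $\Im\Op_h(a)\leq Ch$.
\end{lemma}
\begin{proof}
Let $g$ be a real even Schwartz function with $\int g^2=1$. The operator
\[
F=h^{n/2}\int g\big(h^{1/2}(D-\xi)\big)\,a(h\xi)\,g\big(h^{1/2}(D-\xi)\big)\,d\xi
\]
satisfies $\Im F\leq0$. It equals $\sum U^mf_m(hD)$, where $f_m(\eta)=\int a_m(\eta+sy)g(y-sm)g(y)\,dy$ and $s=h^{1/2}$. The $s$-derivative of this integral vanishes at $s=0$, and its second derivative is $O((1+|m|)^2\|a_m\|_{C^2})$. Thus $F=\Op_h(a)+O(h)$.
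\end{proof}

\subsection{Polynomials with roots in a half-plane}
Consider a monic polynomial whose coefficients are smooth functions of $y\in\R^k$ and whose roots are all real. Bronshtein's theorem states that its increasingly ordered roots are locally Lipschitz in $y$ (see~\cite[Theorem~2.2]{PR}). The Hermite--Biehler decomposition yields the following one-sided consequence.

\begin{lemma}\label{lem:bronshtein}
Let $p(y,z)$ be monic of degree $N$ in $z$, with coefficients smooth in $y$ on an open subset of $\R^k$, and with all its roots in $\{\Im z\leq0\}$. For $y$ in a compact set, $0<r\leq1$, and $|z-ir|\leq r$, we have
\[
|\partial_y^\alpha p(y,z)|\leq C_\alpha r^{-|\alpha|}|p(y,ir)|.
\]
\end{lemma}
\begin{proof}
Put $p^*(y,z)=\overline{p(y,\bar z)}$ and $q_s=\frac12\big((1+is)p+(1-is)p^*\big)$ for $s=0,1$. These are real monic polynomials, and $p=(1+i)q_0-iq_1$. For each $y$, either $p^*=p$ has only real roots, or $|p^*|<|p|$ on $\{\Im z>0\}$. In both cases $q_s$ has only real roots, and $|q_s(y,ir)|\leq\sqrt2|p(y,ir)|$.

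Fix a small $c>0$ and let $|y'-y|\leq cr$. By Bronshtein's theorem the roots of $q_s$ move by $O(r)$ between $y$ and $y'$, so that $|q_s(y',ir)|\leq C|q_s(y,ir)|$. Moreover $|z-\nu|\leq2|ir-\nu|$ whenever $\Im\nu\leq0$. Therefore
\[
|p(y',z)|\leq2^N|p(y',ir)|\leq C|p(y,ir)|.
\]
Since $|p(y,ir)|\geq r^N$, the Taylor polynomial of degree $N-1$ of $p(\cdot,z)$ at $y$ is also $O(|p(y,ir)|)$ on the ball $|y'-y|\leq cr$. Estimating its coefficients proves the lemma for $|\alpha|<N$. For $|\alpha|\geq N$ it suffices to note that $r^{-|\alpha|}|p(y,ir)|\geq1$.
\end{proof}

\section{Resolvent Estimates for Logarithms}\label{sec:resolvent}
Throughout this section $L=\Lambda+Q$, where $\Lambda=\frac12\log\Delta$ and $Q\in\Psi^0$ has principal symbol $\omega(\xi)$. The domain of $L$ is that of $\Lambda$. We assume that
\begin{equation}\label{eq:halfplane}
\Sp(L)\cup\bigcup_{\xi\neq0}\Sp(\omega(\xi))\subseteq\{\Im\zeta\leq0\}.
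\end{equation}
We also assume that either $\omega(\xi)$ is normal and $d=1$, or $d=N=N(\theta)$ is finite and $\geq2$. In the second case we replace $L$ by $L\otimes1$, regarded as an operator on $L_2(\T^n;\C^N)$ as in \S\ref{subsec:rational}. This changes neither the spectrum nor the norm of the resolvent.

\subsection{Localization in frequency}
We write the spectral parameter as $\mu+z$, with $\mu$ real and large, and we set
\[
h=e^{-\mu},\qquad\ell(\eta)=\log|\eta|+\omega(\eta),\qquad\kappa=4(\|Q\|+2).
\]
Fix $\chi,\tilde\chi\in C_c^\infty(\R^n\setminus0;[0,1])$ such that $\chi=1$ on $\{|\log|\eta||\leq\kappa\}$ and $\tilde\chi=1$ near $\supp\chi$. If $a$ ranges over a bounded set of symbols supported in $\supp\chi$, then
\begin{equation}\label{eq:Lloc}
(L-\mu)\Op_h(a)=\Op_h(\ell a)+O(h).
\end{equation}
Indeed, $(1-\tilde\chi(hD))U^ma_m(hD)$ vanishes unless $|m|\geq c/h$, and so $(1-\tilde\chi(hD))\Op_h(a)$ is $O(h^\infty)$ as a map from $L_2$ to $W_2^1$. The symbol of $Q$ differs from $\omega$ by a term of order $-1$, so that $(L-\mu)\tilde\chi(hD)=\Op_h(\tilde\chi\ell)+O(h)$. It remains to apply~\eqref{eq:comp}.

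The main step is the following parametrix construction.

\begin{proposition}\label{prop:parametrix}
There are $M,C\geq1$ with the following property. If $h$ is small and $Mh^{1/d}\leq r\leq1$, then there are bounded operators $X(z)$ and $T(z)$, polynomial in $z$, such that $X(z)$ maps into the domain of $L$, $T(ir)=0$, and, for $|z-ir|\leq r$,
\[
\big\|(L-\mu-z)X(z)-\chi(hD)-T(z)\big\|\leq\tfrac14,\qquad\|X(z)\|\leq Cr^{-d},\qquad\|T(z)\|_\HS^2\leq Crh^{-n}.
\]
\end{proposition}

We prove it separately in the two cases. All implied constants are independent of $M$.

\subsection{Normal symbols}
Let $\phi$ be a smooth nondecreasing function, constant near $\pm\infty$, such that $\phi(\log|\eta|)=\log|\eta|$ on $\supp\tilde\chi$. Put
\[
b(\eta)=\phi(\log|\eta|)+\tilde\chi(\eta)\omega(\eta).
\]
As $\omega$ is normal, \eqref{eq:halfplane} gives $\Im b\leq0$. By Lemma~\ref{lem:garding} there is $C_1$ such that $B=\Op_h(b)-iC_1h$ satisfies $\Im B\leq0$. Set $R(\eps)=(B-i\eps)^{-1}$, so that $\|R(\eps)\|\leq\eps^{-1}$.

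\begin{lemma}\label{lem:HS}
If $h$ is small and $h\leq\eps\leq1$, then $\|\chi(hD)R(\eps)\|_\HS^2\leq Ch^{-n}\eps^{-1}$.
\end{lemma}
\begin{proof}
We write $\chi$ for $\chi(hD)$ and $R$ for $R(\eps)$, and we set
\[
f(\eps)=\Tr[\chi R],\qquad F(\eps)=|f(\eps)|+h^{-n}.
\]
Since $\Im R=R(\eps-\Im B)R^*\geq\eps RR^*$, we have $\|\chi R\|_\HS^2\leq F/\eps$. It is thus enough to show that $F=O(h^{-n})$. This is clear for $\eps=1$, because $\chi$ has rank $O(h^{-n})$.

We first check that $(1-\chi)R=O(1)$. Put $\Phi=\phi(\log|hD|)$ and $v=(1-\chi)Ru$. Then $\|\Phi v\|\geq\kappa\|v\|$. On the other hand, $B-\Phi=Q\tilde\chi(hD)+O(h)$, and so $\|B-\Phi-i\eps\|\leq\kappa/4$. Hence
\[
\tfrac34\kappa\|v\|\leq\|(B-i\eps)v\|=\big\|(1-\chi)u-[B,\chi]Ru\big\|\leq(1+Ch/\eps)\|u\|,
\]
as claimed. Writing $R=\chi R+(1-\chi)R$, we deduce that every operator $G$ of rank $O(h^{-n})$ satisfies
\begin{equation}\label{eq:rank}
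\|GR\|_\HS+\|RG\|_\HS\leq C\|G\|(F/\eps)^{1/2}.
\end{equation}

Let $W_j$ be the unitary $u\mapsto uU_j$, and write $S^{(j)}=W_j^{-1}SW_j$ for an operator $S$. Then $\Op_h(a)^{(j)}=\Op_h(a(\cdot+he_j))$, where $e_j$ is the $j$-th basis vector of $\R^n$. Put $\chi_j=h\delta_j\chi$ and
\begin{gather*}
B_j=h^{-1}(B^{(j)}-B)=\Op_h(\partial_jb)+O(h),\qquad Z_j=h^{-1}(\chi_j-W_j\chi_jW_j^{-1}),\\
G_j=B\chi_j-\chi_jB^{(j)},\qquad G_0=\sum_j\chi_jB_j-\chi .
\end{gather*}
The operators $Z_j$, $G_j$, $G_0$ have rank $O(h^{-n})$. We have $Z_j=O(1)$, and $G_j=O(h)$ by~\eqref{eq:comp}. We also have $G_0=O(h)$, because $\omega$ is homogeneous of degree $0$, and hence $\eta\cdot\nabla b=1$ on the support of the cut-off.

The resolvent identity reads $R-R^{(j)}=hR^{(j)}B_jR$. Multiplying by $\chi_j$ and taking traces, we obtain
\[
\Tr[\chi_jR^{(j)}B_jR]=\Tr[Z_jR].
\]
We substitute $\chi_jR^{(j)}=R\chi_j+RG_jR^{(j)}$ and sum over $j$. This gives
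\[
\Tr[\chi R^2]=\sum_j\Tr[Z_jR]-\Tr[RG_0R]-\sum_j\Tr[RG_jR^{(j)}B_jR].
\]
The left-hand side is $-if'(\eps)$. To estimate the right-hand side, write each of $Z_j$, $G_0$, $G_j$ as its product with an orthogonal projection of rank $O(h^{-n})$, and use~\eqref{eq:rank}, which also holds for $R^{(j)}$. The three terms are then bounded by constant multiples of $h^{-n/2}(F/\eps)^{1/2}$, $hF/\eps$, and $hF/\eps^2$. Therefore
\[
|f'(\eps)|\leq C\big(\eps^{-1/2}+h\eps^{-2}\big)F(\eps).
\]
As $\int_h^1(\eps^{-1/2}+h\eps^{-2})\,d\eps\leq3$, Gronwall's inequality gives $F(\eps)\leq CF(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parametrix} for $d=1$]
Take $X=\chi(hD)R(r)$ and $T(z)=(ir-z)X$. By~\eqref{eq:Lloc} and~\eqref{eq:comp} we have $(L-\mu)\chi(hD)=\chi(hD)B+O(h)$. Hence
\[
(L-\mu-z)X=\chi(hD)+T(z)+O(h/r),
\]
and the error is at most $\frac14$ if $M$ is large. The bound on $T(z)$ is Lemma~\ref{lem:HS}.
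\end{proof}

\subsection{Matrix-valued symbols}
We now have $d=N\geq2$, and $\ell$ is an $N\times N$ matrix depending on $y=(x,\eta)$. Its eigenvalues lie in the closed lower half-plane. They have the form $\nu_j=\log|\eta|+\omega_j$, where $\omega_j$ depends only on $x$ and $\eta/|\eta|$.

\begin{proof}[Proof of Proposition~\ref{prop:parametrix} for $d\geq2$]
Put $p(y,z)=\det(z-\ell(y))$ and $q(y)=\tilde\chi(\eta)/p(y,ir)$, and define
\[
X(z)=-\Op_h\big(\chi\adj(z-\ell)\big)\Op_h(q),\qquad T(z)=\Op_h(t),\qquad t=\chi\Big(\frac{p(\cdot,z)}{p(\cdot,ir)}-1\Big).
\]
Note that $h/r^2\leq M^{-2}$, since $N\geq2$. By Lemma~\ref{lem:bronshtein},
\begin{equation}\label{eq:q}
|\partial_y^\alpha q|\leq C_\alpha r^{-|\alpha|}|p(y,ir)|^{-1}\leq C_\alpha r^{-N-|\alpha|}.
\end{equation}
Thus $\Op_h(q)$ and $X(z)$ are $O(r^{-N})$ by~\eqref{eq:CV}. By~\eqref{eq:Lloc},
\[
(L-\mu-z)X(z)=\Op_h\big(\chi p(\cdot,z)\big)\Op_h(q)+O(hr^{-N}),
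\]
and $hr^{-N}\leq M^{-N}$. We expand the product by~\eqref{eq:comp} with $J=N+n+1$. The term $\alpha=0$ is $\chi(hD)+T(z)$. By Lemma~\ref{lem:bronshtein} and~\eqref{eq:q}, the symbol $r^{2|\alpha|}\partial_\eta^\alpha(\chi p)D_x^\alpha q$ satisfies the hypothesis of~\eqref{eq:CV}. The terms with $\alpha\neq0$ are therefore $O(h/r^2)$. The remainder is $O(h^Jr^{-N-J-n-1})=O((h/r^2)^J)$. The total error is $O(M^{-2})$, which is at most $\frac14$ for large $M$.

It remains to estimate $\|T(z)\|_\HS^2$, which is a constant multiple of $\sum_k\int|t(x,hk)|^2dx$. We have
\[
\frac{p(y,z)}{p(y,ir)}=\prod_j\Big(1+\frac{z-ir}{ir-\nu_j}\Big),\qquad\Big|\frac{z-ir}{ir-\nu_j}\Big|^2\leq\frac{r^2}{r^2+(\log|\eta|+\Re\omega_j)^2}\leq1.
\]
Integrating in polar coordinates gives $\int|t(x,\eta)|^2d\eta\leq Cr$. Moreover $|\nabla t|\leq C/r$, and only $O(h^{-n})$ lattice points contribute to the sum. Comparing the sum with the integral, we get
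\[
\|T(z)\|_\HS^2\leq Ch^{-n}(r+h^2r^{-2})\leq Crh^{-n}.\qedhere
\]
\end{proof}

\subsection{The resolvent near the real axis}
If $S$ is Hilbert--Schmidt, its regularized determinant satisfies Carleman's inequalities~\cite[\S XI.6]{DS}:
\begin{equation}\label{eq:carleman}
|{\det}_2(1+S)|\leq e^{\frac12\|S\|_\HS^2},\qquad\big\|{\det}_2(1+S)\,(1+S)^{-1}\big\|\leq e^{\frac12(1+\|S\|_\HS^2)}.
\end{equation}

\begin{theorem}\label{thm:resolvent}
There is $C>0$ such that
\[
\|(L-\mu-i\eps)^{-1}\|\leq\exp\big(C\eps^{1-nd}\big)\qquad\text{for all $\mu\in\R$ and $0<\eps\leq1$.}
\]
\end{theorem}
\begin{proof}
The operator $\Lambda$ is non-negative and has compact resolvent. Hence the resolvent of $L$ is meromorphic, and it is bounded for $\mu\leq-\|Q\|-1$. On any range $\mu\leq\mu_0$ it is therefore bounded by a power of $\eps^{-1}$. We may thus assume that $h=e^{-\mu}$ is small.

Let $Y_0=(1-\chi(hD))(\Lambda-\mu)^{-1}$. Then $\|Y_0\|\leq\kappa^{-1}$ and
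\[
(L-\mu-z)Y_0=1-\chi(hD)+(Q-z)Y_0,
\]
where the last term has norm at most $\frac14$ for $|z|\leq2$. Let $Mh^{1/d}\leq r\leq1$, and put $Y=X+Y_0$ with $X$ as in Proposition~\ref{prop:parametrix}. On the disk $|z-ir|<r$ we obtain
\[
(L-\mu-z)Y(z)=1+E(z)+T(z),\qquad\|E(z)\|\leq\tfrac12,\qquad\|Y(z)\|\leq Cr^{-d},
\]
with $E$ holomorphic. By~\eqref{eq:halfplane}, $G(z)=(L-\mu-z)^{-1}$ is holomorphic on this disk.

If $\eps\geq Mh^{1/d}$, we take $r=\eps$. Since $T(ir)=0$, this gives $\|G(i\eps)\|\leq C\eps^{-d}$.

If $\eps<Mh^{1/d}$, we take $r=Mh^{1/d}$. Put $S=(1+E)^{-1}T$ and $\mathcal D(z)=\det_2(1+S(z))$. Then $\mathcal D$ is holomorphic and $\mathcal D(ir)=1$. Where $\mathcal D\neq0$ we have $G=Y(1+S)^{-1}(1+E)^{-1}$. As $r^{-d}\leq h^{-1}\leq rh^{-n}$, the inequalities~\eqref{eq:carleman} show that, for a suitable constant $C$,
\[
\log^+\|G(z)\|\leq Crh^{-n}-\log|\mathcal D(z)|.
\]
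The mean of $\log|\mathcal D|$ over any circle centered at $ir$ is non-negative. Thus the non-negative subharmonic function $\log^+\|G\|$ has means at most $Crh^{-n}$ over these circles. The Poisson inequality gives
\[
\log^+\|G(i\eps)\|\leq\frac{2r}\eps\,Crh^{-n}=\frac{2CM^{nd}r^{2-nd}}{\eps}\leq C'\eps^{1-nd},
\]
where we have used $\eps<r$ and $nd\geq2$.
\end{proof}

\section{Uniform Estimates on Vertical Strips}\label{sec:strips}
In this section we prove Theorem~\ref{thm:A} and Corollary~\ref{cor:B}. We assume (R) or (N), and that $P$ is invertible. If $N(\theta)=1$ the algebra is commutative, and so (R) is then a case of (N).

\subsection{Imaginary powers}
\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
The lower bound is Lemma~\ref{lem:lower}. Since $(P^{it})^*=(P^*)^{-it}$ and $\cS(P^*)=\overline{\cS(P)}$, it is enough to prove the upper bound for negative times.

Put $L=w^{-1}(\log P-i\alpha_+)$. By~\eqref{eq:log} it has the form $\Lambda+Q$. The principal symbol of $Q$ has its spectrum in the closed lower half-plane, and it is normal in case (N). For $t\geq0$ we have $e^{-itL}=e^{-H(-t/w)}P^{-it/w}$. By~\eqref{eq:apriori} this is $O(e^{ct})$ for every $c>0$, so that~\eqref{eq:halfplane} holds.

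Let $0<\eps\leq1$ and let $v$ be smooth. Let $\vartheta(t)$ equal $0$ for $t\leq0$, $t$ on $[0,1]$, and $1$ for $t\geq1$. The function $u(t)=\vartheta(t)e^{-\eps t}e^{-itL}v$ is square-integrable, and
\[
u'+i(L-i\eps)u=\vartheta'(t)e^{-\eps t}e^{-itL}v.
\]
The right-hand side is supported in $[0,1]$ and is $O(\|v\|_0)$. By Plancherel's theorem and Theorem~\ref{thm:resolvent}, we get $\|u\|_{L_2(\R)}\leq C\exp(C\eps^{1-nd})\|v\|_0$. For $t\geq2$ and $t-1\leq s\leq t$ we have $\|e^{-itL}v\|_0\leq e^{\|Q\|}e^{\eps t}\|u(s)\|_0$. Integrating over $s$ yields
\[
\|e^{-itL}\|\leq C\exp\big(\eps t+C\eps^{1-nd}\big).
\]
It remains to choose $\eps=t^{-1/(nd)}$.
\end{proof}

\subsection{Symbol estimates}
We now show that the passage from the $L_2$-norm to symbol semi-norms costs only a polynomial factor. Let $\chi_0\in C_c^\infty(\R^n)$ be equal to $1$ near $0$ and supported in the unit ball, and put
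\[
e_J(z)=(1-\chi_0)\sum_{j<J}\rho_j(z).
\]

\begin{proposition}\label{prop:symbols}
Suppose that $\|P^{it}\|\leq e^{H(t)}\mathsf M(|t|)$, where $\mathsf M\geq1$ is nondecreasing. Given a closed vertical strip $\Sigma$, $J\geq0$, and multi-orders $\alpha,\beta$, there are $C$ and $K$ such that, for all $z=\sigma+it\in\Sigma$ and $\xi\in\R^n$,
\[
\big\|\delta^\alpha\partial_\xi^\beta\big(\rho_{P^z}-e_J(z)\big)(\xi)\big\|\leq C(1+|t|)^Ke^{H(t)}\mathsf M(|t|)(1+|\xi|)^{w\sigma-J-|\beta|}.
\]
\end{proposition}
\begin{proof}
Call a family indexed by $\Sigma$ \emph{moderate} if each of its semi-norms is $O((1+|t|)^Ke^{H(t)})$ for some $K$. For $\xi$ near the unit sphere, take as contour in~\eqref{eq:homog} the boundary of
\[
\Big\{c_1\leq|\lambda|\leq c_2,\quad\alpha_--\frac c{1+|t|}\leq\arg\lambda\leq\alpha_++\frac c{1+|t|}\Big\},
\]
with $c,c_1$ small and $c_2$ large. On this contour $|\lambda^z|\leq Ce^{H(t)}$. By~\eqref{eq:cramer}, every derivative of $\sigma_{-w-j}$ is bounded on it by a power of $1+|t|$. By homogeneity,
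\begin{equation}\label{eq:moderate}
\|\delta^\alpha\partial_\xi^\beta\rho_j(z)(\xi)\|\leq C(1+|t|)^Ke^{H(t)}|\xi|^{w\sigma-j-|\beta|}.
\end{equation}
It is therefore enough to estimate $\rho_{P^z}-e_{J'}(z)$ for one large $J'\geq J$. We treat $t\geq0$. For $t\leq0$, replace $i$ by $-i$ in what follows.

Let $b=\max_\Sigma\Re z$, fix $s>0$, and take $J'\geq wb+2s$. Put $E(z)=P_{e_{J'}(z)}$ and $F(z)=E(z+i)-P^iE(z)$. The identity $P^{z+i}=P^iP^z$ implies that
\[
\rho_j(z+i)=\sum_{k+l+|\alpha|=j}\frac1{\alpha!}\partial_\xi^\alpha\rho_k(i)\,\delta^\alpha\rho_l(z).
\]
Hence, by~\eqref{eq:sharp} and~\eqref{eq:moderate}, $F(z)$ has a symbol which is moderate in $\bS^{wb-J'}$. In particular, $F(z)$ is moderate in $\sL(W_2^{-s},W_2^s)$.

Write $z=z_0+im$ with $m\in\mathbb N_0$ and $0\leq\Im z_0<1$. By induction on $m$,
\[
P^z-E(z)=P^{im}\big(P^{z_0}-E(z_0)\big)-\sum_{l<m}P^{i(m-1-l)}F(z_0+il).
\]
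The operators $P^{z_0}-E(z_0)$ are bounded in $\sL(W_2^{-s},W_2^s)$, since $z_0$ stays in a compact set. The norm of $P^{il}$ on $W_2^s$ is at most $C\|P^{il}\|$, since $P^{il}$ commutes with the isomorphism $P^{s/w}:W_2^s\to L_2$. As $H$ is linear on $[0,\infty)$, we obtain
\[
\|P^z-E(z)\|_{\sL(W_2^{-s},W_2^s)}\leq C(1+t)^Ke^{H(t)}\mathsf M(t).
\]
For large $s$, \eqref{eq:symbolbound} gives the required bound for $\rho_{P^z}-\rho_{E(z)}$. Finally, $\rho_{E(z)}-e_{J'}(z)$ is moderate in $\bS^{-\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2) and Corollary~\ref{cor:B}]
By part (1), Proposition~\ref{prop:symbols} applies with $\mathsf M(t)=C_0e^{C_0t^\gamma}$. For $z=\sigma+it\in\bH_\pm$ we have $|e^{-i\alpha_\mp z}|=e^{-H(t)}$ and $\Re(\mp iz)^\gamma\geq\cos(\pi\gamma/2)|t|^\gamma$. Part (2) follows as soon as $C\cos(\pi\gamma/2)>C_0$.

Composition with $A$ preserves $\Hol_\infty$-families. On a closed half-strip where the real part of the order is at most $m$, such a family is bounded in the norms listed in Corollary~\ref{cor:B}(1)--(2), and the same is true of holomorphic families on compact sets~\cite[\S\S6.5, 6.7]{LP}. The canonical trace of a $\Hol_\infty$-family is bounded on closed half-strips on which the order stays away from the integers~\cite[Theorem~A]{LPzeta}. This gives (3). The last assertion follows from Stirling's formula, after increasing $C$.
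\end{proof}

\begin{remark}
If $P$ itself is normal, we may take $\mathsf M=1$. Every symbol semi-norm of $P^z$ is then $O((1+|t|)^Ke^{H(t)})$. For positive selfadjoint operators the growth on vertical strips is thus polynomial.
\end{remark}

\section{Optimality of the Bounds}\label{sec:optimal}
This section is devoted to Theorem~\ref{thm:C}. We say that $u$ has \emph{degree} $l$ if $\delta_1u=lu$.

\subsection{Triangular operators}
Let $p(\xi)>0$ be a scalar elliptic classical symbol of positive order. Let $a,a'\in C^\infty(\NT)$ have degree $1$, and assume that $a$ is quasinilpotent. We consider
\begin{equation}\label{eq:P0}
P_0=p(D)+K,\qquad K=a\,p(D)+a'.
\end{equation}
Its principal symbol is a positive multiple of $1+a$, and so has positive spectrum. Hence the spectrum of $P_0$, and of any smoothing perturbation of $P_0$, consists of eigenvalues with smooth eigenvectors~\cite[\S\S3.8, 4.6]{LP}.

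\begin{lemma}\label{lem:triangular}
Let $\zeta\in\C\setminus(0,\infty)$ and $u\in C^\infty(\NT)$. If $(P_0-\zeta)u$ has no component of negative degree, then neither has $u$.
\end{lemma}
\begin{proof}
The operator $T=(p(D)-\zeta)^{-1}K$ raises the degree by one, and $T-a$ is compact. Let $\Pi_{<l}$ be the projection onto the degrees $<l$. The hypothesis gives $\Pi_{<l}u=(-T)^j\Pi_{<l-j}u$ for all $l\leq0$ and $j\geq1$. Fix $j$ such that $\|a^j\|\leq\frac14$. As $T^j-a^j$ is compact, there is $l\leq0$ such that $\|T^j\Pi_{<l}\|\leq\frac12$. Then $\|\Pi_{<l}u\|_0\leq\frac12\|\Pi_{<l}u\|_0$, and so $\Pi_{<l}u=0$. The same recursion now gives $\Pi_{<0}u=0$.
\end{proof}

Looking at the component of lowest degree of an eigenvector, we deduce that $\Sp(P_0)\subseteq(0,\infty)$.

\subsection{Linking chains}
The operator $K$ produces many short chains of vectors. We shall join them into a single long chain by a smoothing perturbation that keeps the spectrum positive.

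Suppose that $p$ has order $1$, and let $d\geq1$ be an integer. Let $\lambda$ range over the numbers $2^jd$ with $j$ large, and put $\beta=\lambda^{1-1/d}$. Assume that for each $\lambda$ we are given integers $m,q$ and an orthonormal family $e_{\nu,l}$, where $1\leq\nu\leq q$ and $\lambda\leq l<\lambda+m$, with the following properties.
\begin{enumerate}
\item[(i)] $\lambda^{1/3}\leq m\leq\lambda$ and $mq\asymp\lambda^{n-1/d}$.
\item[(ii)] $e_{\nu,l}$ has degree $l$, and $\|e_{\nu,l}\|_s=O(\lambda^s)$ for all $s\geq0$.
\item[(iii)] There are real numbers $\mu_l$ and $c_l>0$ such that, up to errors that are uniformly $O(\lambda^{-\infty})$ in every Sobolev norm,
\[
p(D)e_{\nu,l}=\mu_le_{\nu,l},\qquad Ke_{\nu,l}=c_le_{\nu,l+1},\qquad K^*e_{\nu,l+1}=c_le_{\nu,l},
\]
the last two relations being required for $l<\lambda+m-1$.
\item[(iv)] $|\mu_l-\lambda|\leq\beta/20$ and $\beta^m\leq\prod_{\lambda\leq l<\lambda+m-1}c_l\leq(2\beta)^m$.
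\end{enumerate}

\begin{proposition}\label{prop:linking}
Under these assumptions there are smoothing operators $S$ and $A$ such that $P=P_0+S$ has its spectrum in $(0,\infty)$ and satisfies~\eqref{eq:lower} with $\gamma=1-\frac1{nd}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the perturbation.} Let $\mathcal H_\lambda$ be the closed span of the vectors with degree in $[\lambda,\lambda+m)$. These subspaces are mutually orthogonal. Let $P_\lambda$ be the compression of $P_0$ to $\mathcal H_\lambda$, and let $\Pi=\Pi_\lambda$ be the orthogonal projection onto the span of the $e_{\nu,l}$. On this span define
\[
M^0e_{\nu,l}=\mu_le_{\nu,l}+c_le_{\nu,l+1},
\]
the last term being omitted for $l=\lambda+m-1$. Let $M_\lambda$ be obtained from $M^0$ by adding the links $e_{\nu,\lambda+m-1}\mapsto e^{-m}e_{\nu+1,\lambda}$ for $\nu<q$. In the lexicographic order, $M_\lambda$ is a bidiagonal matrix with diagonal entries $\mu_l$. Extending all these operators by zero, we set
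\[
S_\lambda=(M_\lambda-M^0)-(P_\lambda\Pi-M^0)-(\Pi P_\lambda-M^0)(1-\Pi).
\]
By (i)--(iii), $S_\lambda=O(\lambda^{-\infty})$ in $\sL(W_2^{-s},W_2^s)$ for every $s$. Thus $S=\sum_\lambda S_\lambda$ is smoothing. By construction,
\begin{equation}\label{eq:block}
P_\lambda+S_\lambda=M_\lambda\oplus(1-\Pi)P_\lambda(1-\Pi)\qquad\text{on }\mathcal H_\lambda .
\end{equation}

\emph{Step 2: the spectrum.} Partition $\Z$ into the intervals $[\lambda,\lambda+m)$ and singletons. The operator $P$ is block triangular for this partition of the degrees. Its diagonal blocks are restrictions of $p(D)$ and the operators~\eqref{eq:block}. As $\Pi$ commutes with $\delta_1$, the second summand in~\eqref{eq:block} is triangular with respect to the degree, and its diagonal entries are compressions of $p(D)$. Hence no diagonal block has an eigenvalue outside $(0,\infty)$.

Let $\zeta\notin(0,\infty)$, and suppose that $(P-\zeta)u=v$ with $u$ smooth and $v\in\operatorname{ran}\Pi_\lambda$. By Lemma~\ref{lem:triangular}, $u$ has no component of negative degree. Solving block by block, we see that it has no component of degree $<\lambda$, and that $\Pi_\lambda u=(M_\lambda-\zeta)^{-1}v$. For $v=0$ the same argument gives $u=0$. Thus $\Sp(P)\subseteq(0,\infty)$, and $(P-\zeta)^{-1}$ compresses to $(M_\lambda-\zeta)^{-1}$.

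\emph{Step 3: the resolvent.} Define the smoothing operator $A_0u=\sum_\lambda e^{-m}(u|e_{q,\lambda+m-1})\,e_{1,\lambda}$. Computing the corner entry of the inverse of a bidiagonal matrix, we find that
\[
\Tr[A_0(P-\zeta)^{-1}]=\sum_\lambda g_\lambda(\zeta),\qquad|g_\lambda(\zeta)|=\Big(e^{-m}\frac{\prod_lc_l}{\prod_l|\mu_l-\zeta|}\Big)^q .
\]
Take $\zeta_\lambda=\lambda e^{i\eps}$ with $\eps=\frac1{20}\lambda^{-1/d}$. Then $|\mu_l-\zeta_\lambda|\leq\beta/10$, and so $|g_\lambda(\zeta_\lambda)|\geq(10/e)^{mq}\geq e^{mq}$. If $\lambda'\neq\lambda$, the numbers $\mu_l$ attached to $\lambda'$ are at distance at least $\lambda'/4$ from $\zeta_\lambda$. By (iv), the sum of the terms $g_{\lambda'}(\zeta_\lambda)$, $\lambda'\neq\lambda$, is then bounded independently of $\lambda$. In view of (i), there is $c>0$ such that, for large $\lambda$,
\begin{equation}\label{eq:reslower}
\big|\Tr[A_0(P-\zeta_\lambda)^{-1}]\big|\geq\exp\big(c\,\eps^{1-nd}\big).
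\end{equation}

\emph{Step 4: the powers.} We have the Mellin formula
\[
(P-\zeta)^{-1}=\frac i{2\zeta}\int_{\Re s=1/2}(-\zeta)^sP^{-s}\frac{ds}{\sin\pi s},\qquad\zeta\notin[0,\infty).
\]
For $\zeta<0$ it follows from the scalar formula and the Dunford integral. It extends by analyticity, thanks to~\eqref{eq:apriori}. With $A=A_0P^{-1/2}$, it shows that the left-hand side of~\eqref{eq:reslower} is at most $\int e^{-\eps|t|}|\Tr[AP^{it}]|\,dt$. If~\eqref{eq:lower} failed, we would have $\Tr[AP^{it}]=O(\exp(c'|t|^\gamma))$ for every $c'>0$. Since
\[
c'|t|^\gamma-\tfrac12\eps|t|\leq c'(2c'/\eps)^{nd-1},
\]
the integral would be $O\big(\eps^{-1}\exp(c'(2c'/\eps)^{nd-1})\big)$. For small $c'$ this contradicts~\eqref{eq:reslower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Take $d=1$, $a=0$ and $a'=U_1$. Choose $p$ such that $p(\xi)=\xi_2$ when $\xi_2\geq1$ and $\max_j|\xi_j|\leq2\xi_2$. Let $m=\lambda$, and consider the vectors
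\[
e_{\nu,l}=U_1^lU_2^\lambda U_3^{\nu_3}\cdots U_n^{\nu_n},\qquad0\leq\nu_j<\lambda,
\]
so that $q=\lambda^{n-2}$. Conditions (i)--(iv) hold without error terms, with $\mu_l=\lambda$ and $c_l=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
We may assume that $d=N=N(\theta)\geq2$. We use the generators~\eqref{eq:normalform}, with $V_1$ as the first one. Choose $p$ such that $p(\xi)=\xi_1$ when $\xi_1\geq1$ and $\max_j|\xi_j|\leq\xi_1$.

Let $k\mapsto b'(k)\in\Z^{g-1}$ be periodic of period $N/N_1$ and run through $\prod_{j\geq2}\{0,\ldots,N_j-1\}$ on each period. Put $b_l=(l,b'(\lfloor l/N_1\rfloor))\in\Z^g$. Then $b_l-b_{l'}\in\prod_jN_j\Z$ if and only if $l\equiv l'\bmod N$, and in that case $V^{b_l-b_{l'}}=V_1^{l-l'}$ is central.

Let $f\in C^\infty(\T^{n-g})$ be real, equal to $1$ near $0$, and supported in a cube of side less than $2\pi/N$. Conjugation by $V^b$ translates the argument of $f(Y)$ by $\pm2\pi(b_1\theta_1,\ldots,b_g\theta_g,0,\ldots,0)$. Hence
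\begin{equation}\label{eq:disjoint}
f(Y)V^{b_l-b_{l'}}f(Y)=0\qquad\text{unless }l\equiv l'\bmod N .
\end{equation}
The elements $a_l=V^{b_{l+1}}f(Y)V^{-b_l}$ have degree $1$ and depend only on $l$ modulo $N$. By~\eqref{eq:disjoint}, $a_la_{l'}=0$ unless $l\equiv l'+1$. We take
\[
a=a_0+\cdots+a_{N-2},\qquad a'=a_{N-1},
\]
so that $a^N=0$.

Choose a real $\varphi_0\in C_c^\infty(\R)$ with $\sum_{k\in\Z}\varphi_0(s+2\pi k)^2=1$. For a large integer $J$, let $\varphi\in C^\infty(\T^{n-g})$ be the $L_2$-normalized multiple of $\prod_j\varphi_0(Jy_j)$. Then $f=1$ on $\supp\varphi$, and the functions $\varphi(y)e^{iJ\nu'\cdot y}$, $\nu'\in\Z^{n-g}$, are orthonormal. The vectors
\[
e_{\nu,l}=V^{b_l}\,\varphi(Y)\,Y^{J\nu'}\,V_2^{N\nu_2}\cdots V_g^{N\nu_g},\qquad\nu=(\nu',\nu_2,\ldots,\nu_g)\in\Z^{n-1},
\]
are therefore orthonormal. By~\eqref{eq:disjoint}, we have $a_{l'}e_{\nu,l}=e_{\nu,l+1}$ and $a_{l'}^*e_{\nu,l+1}=e_{\nu,l}$ if $l'\equiv l$, and both left-hand sides vanish otherwise.

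Let $m$ be the largest multiple of $N$ not exceeding $\beta/20$. We keep the indices $\lambda\leq l<\lambda+m$ and $|\nu|\leq c\lambda$, where $c>0$ is small. Thus $q\asymp\lambda^{n-1}$, and (i)--(ii) hold. The Fourier coefficients of $\varphi$ decay rapidly, so that, up to $O(\lambda^{-\infty})$, the frequencies of $e_{\nu,l}$ lie in the region where $p(\xi)=\xi_1$. This gives (iii), with $\mu_l=l$ and
\[
c_l=1\ \text{ if }l\equiv-1\bmod N,\qquad c_l=l\ \text{ otherwise}.
\]
Exactly $m(1-1/N)$ factors of the product in (iv) lie in $[\lambda,2\lambda]$, and the others are equal to $1$. So (iv) holds as well, and Proposition~\ref{prop:linking} applies.
\end{proof}

\subsection{Irrational noncommutative tori}
After renumbering the generators we may assume that $\vartheta=\theta_{12}$ is irrational.

\begin{lemma}\label{lem:slow}
For any sequence $\eta_m\to0$ there is a quasinilpotent $a\in C^\infty(\NT)$ of degree $1$ such that $\|a^m\|^{1/m}\geq\eta_m$ for all large $m$.
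\end{lemma}
\begin{proof}
We identify the spectrum of $U_2$ with $\R/\Z$. Let $b\in C_c^\infty((1,2))$ be non-negative with integral $1$. Given $r_1\leq\frac14$ and $0<r_{j+1}\leq r_j/2$, put
\[
g(x)=|\sin\pi x|^{-1/2}+\sum_jr_j^{-1}b(x/r_j),\qquad0<|x|\leq\tfrac12 .
\]
Every derivative of $g$ is bounded by a power of $|x|^{-1}$, and so $f=e^{-g}$ is smooth on $\R/\Z$. The element $a=U_1f(U_2)$ satisfies
\[
\log\|a^m\|^{1/m}=-\inf_x\frac1m\sum_{k<m}g(x+k\vartheta).
\]
For each $R>0$, the averages of the continuous function $\min(g,R)$ along the rotation converge uniformly to its integral. Since $\int g=\infty$, it follows that $a$ is quasinilpotent.

The set of those $x$ for which $\dist(x+k\vartheta,\Z)\geq1/(4m)$ for all $k<m$ has measure at least $\frac12$. Averaging over this set gives
\[
\log\|a^m\|^{1/m}\geq-2\int_{1/(4m)\leq|x|\leq1/2}g\geq-C-2\,\#\{j;\ 8mr_j>1\},
\]
where $C$ does not depend on the $r_j$. It suffices to choose $r_j$ so small that $\eta_m\leq e^{-C-2j}$ whenever $8mr_j>1$.
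\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
We may assume that $\sqrt t\leq\psi(t)\leq t$ for $t\geq t_0$. Put $m(t)=\lceil\psi(t)\rceil$ and $\eta_m=\sup\{em/t;\ t\geq t_0,\ m(t)=m\}$, with $\eta_m=0$ if there is no such $t$. Since $\psi(t)=o(t)$, we have $\eta_m\to0$. Let $a$ be given by Lemma~\ref{lem:slow}, and set
\[
P=(1+a)(1+\Delta).
\]
This operator has the form~\eqref{eq:P0}, and so it is invertible and $\cS(P)\subseteq(0,\infty)$. The component of degree $m$ of $(1+a)^{it}$ is $\binom{it}ma^m$. Taking such a component does not increase the norm, since it is an average of automorphisms multiplied by scalars of modulus one. By Lemma~\ref{lem:lower}, for large $|t|$ and $m=m(|t|)$ we get
\[
\|P^{it}\|\geq\|(1+a)^{it}\|\geq\Big|\binom{it}m\Big|\,\|a^m\|\geq\Big(\frac{|t|\eta_m}m\Big)^m\geq e^m\geq e^{\psi(|t|)}.\qedhere
\]
\end{proof}

\end{document}
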